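\documentclass{amsart}
\usepackage{amssymb, amsfonts, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ISP}{\mathsf{ISP}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Ztwo}{\mathbb{Z}_2}

\title{Natural dualities, infinitary relations and the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A finite algebra is $\kappa$-dualisable if its quasivariety has a natural duality based on relations of arity less than $\kappa$. We show that the Hanf number for dualisability is $(2^{\aleph_0})^+$. That is, a finite algebra that is $\kappa$-dualisable for some $\kappa$ is dualised by relations of arity at most $2^{\aleph_0}$, and smaller arities do not always suffice. The bound is attained by an algebra of finite type, which is therefore $\aleph_2$-dualisable if and only if the Continuum Hypothesis holds. A second algebra of finite type is nondualisable, but is dualised by relations of countable arity. Both are built from finite automata. We also give a three-element algebra of infinite type that attains the bound and is inherently nondualisable.
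\end{abstract}
\maketitle

\section{Introduction}

A \emph{natural duality} represents each algebra in the quasivariety of a finite algebra ${\bf M}$ as an algebra of continuous structure-preserving maps into an ``alter ego'' of ${\bf M}$. The theory was founded by Davey and Werner \cite{davwer} and is presented in the book of Clark and Davey \cite{cladav}. Its basic question is which finite algebras are \emph{dualisable} in this way. Many are not, and many are even \emph{inherently nondualisable}: they belong to the quasivariety of no dualisable algebra. In a congruence distributive variety, dualisability forces a near unanimity term (Davey, Heindorf and McKenzie \cite{DHM}). A finite group is dualisable exactly when its Sylow subgroups are abelian (see Quackenbush and Szab\'o \cite{quasza} and Kearnes and Szendrei \cite{keasze}). Nilpotence is also an obstacle in congruence modular varieties (Bentz and Mayr \cite{benmay}) and in semigroups (Jackson \cite{jac}).

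By convention the structure of an alter ego is finitary, and one may ask how much nondualisability is due to this convention. Davey, Idziak, Lampe and McNulty \cite{DILM} call ${\bf M}$ \emph{$\kappa$-dualisable} if it is dualised by an alter ego whose arities are all less than the cardinal $\kappa$. Ordinary dualisability is the case $\kappa=\aleph_0$. They showed that a nondualisable graph algebra is inherently non-$\kappa$-dualisable for every $\kappa$. Jackson \cite[\S3]{jac} notes that his results extend to every $\kappa$ as well, because there are projective planes of every infinite cardinality. The \emph{Hanf number for dualisability} is the least infinite cardinal $\eta$ such that every finite algebra that is $\kappa$-dualisable for some $\kappa$ is $\eta$-dualisable. The problem of finding it, and in particular of deciding whether it is $\aleph_0$, goes back to \cite{DILM}; see also \cite{LMW,pitdav}. We know of no previous explicit upper bound, and of no previous example in which infinitary structure makes a difference.

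This article shows that the Hanf number for dualisability is $(2^{\aleph_0})^+$ (Theorem~\ref{thm:hanf}). For the upper bound, we characterise the finite algebras that are $\kappa$-dualisable for no $\kappa$. The failure is always caused by a pigeonhole argument based on one finite configuration, and it is present as soon as relations of arity $2^{\aleph_0}$ do not yield a duality (Theorem \ref{thm:upper}). For the lower bound, we associate a finite algebra of finite type with each invertible automaton. One automaton gives an algebra that is $\aleph_1$-dualisable but not dualisable (Theorem \ref{thm:aleph1}). Another gives an algebra that is $\kappa$-dualisable precisely when $\kappa>2^{\aleph_0}$ (Theorem \ref{thm:continuum}), so that its $\aleph_2$-dualisability is equivalent to the Continuum Hypothesis (Corollary \ref{cor:CH}). Finally, infinitary relations can overcome even inherent nondualisability. This happens for a three-element algebra of infinite type (Theorem \ref{thm:three}), so the standard lemma for proving inherent nondualisability cannot always be pushed to larger cardinals.

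The closest precedent lies in the theory of residually small varieties. Taylor \cite{tay} proved that the subdirectly irreducible members of such a variety of countable type have at most $2^{\aleph_0}$ elements, and McKenzie \cite{mck} showed that a finitely generated variety can attain this bound. Our use of the Erd\H{o}s--Rado Theorem in Section \ref{sec:upper} is modelled on Taylor's argument.

\section{Infinitary duality and nondualisability}\label{sec:prelim}

We work in ZFC. The letter $\kappa$ denotes an infinite cardinal, and $\cc:=2^{\aleph_0}$. Algebras are nonempty and have finitary operations. An algebra has \emph{finite type} if it has finitely many fundamental operations.

Let ${\bf M}$ be a finite algebra. For ${\bf A}\in\ISP({\bf M})$, let $D({\bf A})$ be the set of homomorphisms from ${\bf A}$ to ${\bf M}$. It is a closed subspace of the compact space $M^A$. Each $a\in A$ gives an \emph{evaluation} $h\mapsto h(a)$ from $D({\bf A})$ to $M$. A \emph{$\kappa$-alter ego} of ${\bf M}$ is the discrete space $M$ together with a family of relations, each of them a subuniverse of some power ${\bf M}^J$ with $|J|<\kappa$. No topological condition is placed on the relations. (Operations and partial operations may be allowed too, but here they can be replaced by their graphs.) The relations are interpreted pointwise on $D({\bf A})$. The algebra ${\bf M}$ is \emph{$\kappa$-dualisable} if it has a $\kappa$-alter ego such that, for all ${\bf A}\in\ISP({\bf M})$, every continuous relation-preserving map $D({\bf A})\to M$ is an evaluation. It is \emph{inherently non-$\kappa$-dualisable} if no finite ${\bf N}$ with ${\bf M}\in\ISP({\bf N})$ is $\kappa$-dualisable. Clearly $\kappa$-dualisability persists when $\kappa$ is increased.

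Given $\alpha\colon D({\bf A})\to M$, say that $a\in A$ \emph{matches} $\alpha$ on a set $Z\subseteq D({\bf A})$ if $h(a)=\alpha(h)$ for all $h\in Z$. Call $\alpha$ a \emph{$\kappa$-local evaluation} if, on each set of cardinality less than $\kappa$, it is matched by some element. The following standard reformulation is the only form of the definition that we use.

\begin{lemma}\label{lem:local}
A finite algebra ${\bf M}$ is $\kappa$-dualisable if and only if, for all ${\bf A}\in\ISP({\bf M})$, every continuous $\kappa$-local evaluation $D({\bf A})\to M$ is an evaluation.
\end{lemma}
\begin{proof}
We may take the alter ego to contain all permitted relations. A $\kappa$-local evaluation preserves them. Conversely, suppose that $\alpha$ preserves them, and let $|Z|<\kappa$. The family $(h)_{h\in Z}$ lies pointwise in the subuniverse $\{(h(a))_{h\in Z}\mid a\in A\}$ of ${\bf M}^Z$. Hence $(\alpha(h))_{h\in Z}$ lies in this subuniverse, so $\alpha$ is matched on $Z$.
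\end{proof}

By compactness, $\alpha$ is continuous exactly when it has a finite \emph{support}: there are $\bar b\in A^m$ and $\gamma\colon M^m\to M$ with $\alpha(h)=\gamma(h(\bar b))$ for all $h$.

Since $M$ is finite, homomorphisms into ${\bf M}$ have limits along any ultrafilter $\mathcal U$. We use this in two ways. First, a family $h_j\in D({\bf A}_j)$ gives a homomorphism $(a_j)/\mathcal U\mapsto\lim_{\mathcal U}h_j(a_j)$ on the ultraproduct of the ${\bf A}_j$. If each ${\bf A}_j$ lies in $\ISP({\bf M})$, these homomorphisms separate points, so the ultraproduct lies there too. Second, every ${\bf A}\in\ISP({\bf M})$ is locally finite, so there is an ultrafilter on its finite subalgebras containing all the sets $\{{\bf B}\mid a\in B\}$. Along such an ultrafilter, any family $h_{\bf B}\in D({\bf B})$ has a pointwise limit in $D({\bf A})$.

The next lemma is a special case of the usual ghost element lemma; see \cite{DILM} and \cite[10.5.5]{cladav}. We include the proof in order to keep track of the cardinal.

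\begin{lemma}\label{lem:IND}
Let ${\bf M}$ be finite, let ${\bf A}\leq{\bf M}^I$, and let $(a_j)_{j\in J}$ be a family in $A$ with $|J|=\kappa$. Suppose that for each homomorphism $\varphi$ from ${\bf A}$ to a finite algebra, only one value occurs more than once in $(\varphi(a_j))_{j\in J}$. Let $g(i)$ be the repeated value in $(a_j(i))_{j\in J}$. If $g\notin A$, then ${\bf M}$ is inherently non-$\kappa$-dualisable.
\end{lemma}
\begin{proof}
Let ${\bf N}$ be finite with ${\bf M}\in\ISP({\bf N})$. For $\varphi\colon{\bf A}\to{\bf N}$, let $\alpha(\varphi)$ be the repeated value. Any $|N|+1$ members of the family form a support for $\alpha$. Each $\varphi$ has $\varphi(a_j)=\alpha(\varphi)$ for all but finitely many $j$, so $\alpha$ is a $\kappa$-local evaluation. If $\alpha$ were evaluation at $a$, then $\psi(a(i))=\psi(g(i))$ for all $i\in I$ and all homomorphisms $\psi\colon{\bf M}\to{\bf N}$. This would give $a=g$.
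\end{proof}

\section{Pigeonhole templates}\label{sec:upper}

The projective plane argument of \cite{jac} rests on the fact that a small quotient must identify two members of a large set. We now show that this is the only kind of reason for which duality can fail in all arities.

A \emph{template} for ${\bf M}$ consists of a finite algebra ${\bf C}\in\ISP({\bf M})$, a tuple $\bar b\in C^m$, elements $x,y,w\in C$ and a function $\gamma\colon M^m\to M$, such that every $h\in D({\bf C})$ satisfies
\begin{equation}
h(x)=h(y)\ \Longrightarrow\ h(w)=\gamma(h(\bar b)).\tag{$\star$}\label{star}
\end{equation}
An \emph{$n$-clique} of the template consists of an algebra ${\bf A}\in\ISP({\bf M})$, a tuple $\bar e\in A^m$ and elements $a_1,\dots,a_n\in A$, such that whenever $i<j$, some homomorphism ${\bf C}\to{\bf A}$ sends $(\bar b,x,y)$ to $(\bar e,a_i,a_j)$. The clique is \emph{proper} if the map $h\mapsto\gamma(h(\bar e))$ on $D({\bf A})$ is not an evaluation.

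We need one case of the Erd\H{o}s--Rado Theorem \cite{erdrad}: if the two-element subsets of a set of cardinality greater than $\cc$ are coloured with countably many colours, then some infinite subset has all of its two-element subsets of the same colour.

\begin{theorem}\label{thm:upper}
The following are equivalent for a finite algebra ${\bf M}$.
\begin{enumerate}
\item There is no $\kappa$ for which ${\bf M}$ is $\kappa$-dualisable.
\item ${\bf M}$ is not $\cc^+$-dualisable.
\item Some template for ${\bf M}$ has a proper $n$-clique for every finite $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
That (1) implies (2) is trivial.

Assume (2). Take ${\bf A}\in\ISP({\bf M})$ and a $\cc^+$-local evaluation $\alpha(h)=\gamma(h(\bar b))$ on $D({\bf A})$ that is not an evaluation. For each $a\in A$, the set
\[
U_a:=\{h\in D({\bf A})\mid h(a)\neq\alpha(h)\}
\]
is clopen and nonempty. For $\theta\subseteq A^2$, let $D_\theta$ be the closed set of all $h\in D({\bf A})$ with $\theta\subseteq\ker h$. Consider those $\theta$ for which $D_\theta$ meets every $U_a$. The empty relation is one, and by compactness they are closed under unions of chains. Choose a maximal one, $\theta$. By maximality $\theta=\bigcap_{h\in D_\theta}\ker h$. So ${\bf A}/\theta\in\ISP({\bf M})$, and $D({\bf A}/\theta)$ may be identified with $D_\theta$. The restriction of $\alpha$ to $D_\theta$ is still a $\cc^+$-local evaluation and is still not an evaluation. Replace ${\bf A}$ by ${\bf A}/\theta$. Maximality now says that for any distinct $x,y\in A$ there is $w\in A$ such that \eqref{star} holds for all $h\in D({\bf A})$.

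Choosing a point from each $U_a$ gives a set of cardinality at most $|A|$ on which no element matches $\alpha$. Therefore $|A|>\cc$.

Order $A$ linearly, and for each pair $x<y$ choose $w$ as above. There is a finite subalgebra ${\bf C}$ containing $\bar b,x,y,w$ such that \eqref{star} holds for all $h\in D({\bf C})$, since otherwise a limit of counterexamples would be a counterexample in $D({\bf A})$. Choose such a ${\bf C}$, and colour $\{x,y\}$ by the isomorphism type of $({\bf C},\bar b,x,y,w)$. Each ${\bf C}$ embeds in a finite power of ${\bf M}$, so there are only countably many colours. The Erd\H{o}s--Rado Theorem gives an infinite subset of $A$ whose pairs all have one colour. Together with $\gamma$, this colour is a template, and any $n$ elements of the subset form a proper $n$-clique in ${\bf A}$. Thus (3) holds.

Now assume (3), and fix a proper $n$-clique $({\bf A}_n,\bar e_n,a_{n,1},\dots,a_{n,n})$ for each $n$. Given $\kappa$, let $\Lambda$ be a linearly ordered set with $|\Lambda|>2^\kappa$. Take an ultrafilter $\mathcal U$ on the nonempty finite subsets $F$ of $\Lambda$ that contains $\{F\mid\xi\in F\}$ for every $\xi\in\Lambda$. Put
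\[
{\bf A}:=\prod_F{\bf A}_{|F|}\Big/\mathcal U,\qquad \bar e:=(\bar e_{|F|})_F/\mathcal U,\qquad \alpha(h):=\gamma(h(\bar e)).
\]
The map $\alpha$ is continuous on $D({\bf A})$. It is not an evaluation. Indeed, for any element $a=(a_F)/\mathcal U$ we can choose $h_F\in D({\bf A}_{|F|})$ with $h_F(a_F)\neq\gamma(h_F(\bar e_{|F|}))$, and the limit $h$ has $h(a)\neq\alpha(h)$.

For $\xi\in\Lambda$, let $a_\xi\in A$ have $F$-coordinate $a_{|F|,i}$ whenever $\xi$ is the $i$th element of $F$. If $\xi<\zeta$, the homomorphisms in the cliques combine to give a homomorphism $\varphi_{\xi\zeta}\colon{\bf C}\to{\bf A}$ sending $(\bar b,x,y)$ to $(\bar e,a_\xi,a_\zeta)$. Let $Z\subseteq D({\bf A})$ with $|Z|<\kappa$. As $|M^Z|<|\Lambda|$, there are $\xi<\zeta$ with $h(a_\xi)=h(a_\zeta)$ for all $h\in Z$. Applying \eqref{star} to each $h\circ\varphi_{\xi\zeta}$ shows that $\varphi_{\xi\zeta}(w)$ matches $\alpha$ on $Z$. So $\alpha$ is a $\kappa$-local evaluation, and ${\bf M}$ is not $\kappa$-dualisable.
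\end{proof}

Applying the theorem to each finite ${\bf N}$ with ${\bf M}\in\ISP({\bf N})$ gives the following.

\begin{cor}\label{cor:inherent}
An inherently non-$\cc^+$-dualisable finite algebra is inherently non-$\kappa$-dualisable for every $\kappa$.
\end{cor}

\section{Automaton construction}\label{sec:aut}

We describe our algebras of finite type as four-sorted algebras, and first recall the familiar way of reducing these to one sort. Given sorts $M_1,\dots,M_4$, take the universe $M_1\times\dots\times M_4$ with the operation
\[
d(x^1,x^2,x^3,x^4):=(x^1_1,x^2_2,x^3_3,x^4_4).
\]
For each sorted operation $g\colon M_{i_1}\times\dots\times M_{i_n}\to M_j$, add the operation that sends $(x^0,\dots,x^n)$ to the result of replacing the $j$th coordinate of $x^0$ by $g(x^1_{i_1},\dots,x^n_{i_n})$. Call the resulting algebra ${\bf M}$.

A subalgebra ${\bf A}$ of ${\bf M}^I$ is closed under $d$, so it is the product of its four projections $A_j\subseteq M_j^I$. These form a sorted subalgebra, and every sorted subalgebra with nonempty sorts arises in this way. Likewise, a map $A\to M$ preserving $d$ is a product of four maps $A_j\to M_j$, and it is a homomorphism exactly when these form a sorted homomorphism. An element of $A$ matches a map $D({\bf A})\to M$ exactly when it does so in each sort. Hence Lemma \ref{lem:local} may be applied one sort at a time, to maps $D({\bf A})\to M_j$ and elements of $A_j$. We may assume that $I\neq\varnothing$, as the condition in that lemma is trivial for a one-element algebra.

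By an \emph{automaton} $\mathcal A$ we mean a finite invertible Mealy automaton with an idle state; see Nekrashevych \cite{nek} for background. Thus $\mathcal A$ has a finite set $Q$ of states and a finite nonempty alphabet $\Sigma$. On reading the letter $k$ in state $s$, it outputs a letter $s(k)$ and moves to a state $s|_k$. Each map $k\mapsto s(k)$ is a permutation of $\Sigma$. The idle state $\mathsf e$ has $\mathsf e(k)=k$ and $\mathsf e|_k=\mathsf e$ for all $k$. The rule $s(kz):=s(k)\,s|_k(z)$ makes each state act as a permutation of the words of any given length, and as a homeomorphism of $\Sigma^\omega$.

Let $*$ be a symbol outside $Q$, and let $\Ztwo=\{0,1\}$ denote the integers modulo $2$. The algebra ${\bf M}(\mathcal A)$ has the sorts
\begin{align*}
Y&:=\Ztwo\times\Ztwo,\\
V&:=\{(s,k,l,\varepsilon)\in(Q\cup\{*\})\times\Sigma\times\Sigma\times\Ztwo\mid s=*\text{ or }l=s(k)\},\\
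L&:=\{((s,k,l,\varepsilon),(s',k',l',\varepsilon'))\in V\times V\mid s=*\text{ or }s'=s|_k\},\\
X&:=V\times\Ztwo.
\end{align*}
An element $(s,k,l,\varepsilon)$ of $V$ has \emph{state} $s$ and \emph{tag} $\varepsilon$, and is \emph{active} if $s\neq *$. There are finitely many operations:
\begin{itemize}
\item the Boolean algebra operations on $Y$, including the constants;
\item the two projections $L\to V$;
\item for each $j\in\Sigma$, the map $\lambda_j\colon V\to Y$ sending $(s,k,l,\varepsilon)$ to the pair of truth values of $k=j$ and $l=j$;
\item the map $\partial\colon V\times Y\to X$ given by
\[
\partial(v,(y_0,y_1)):=\begin{cases}(v,y_0+y_1)&\text{if $v$ is active},\\ (v,0)&\text{otherwise}.\end{cases}
\]
\end{itemize}

Let ${\bf A}\leq{\bf M}(\mathcal A)^I$ have sorts $A_Y,A_V,A_L,A_X$. Let $P$ be the Stone space of the Boolean algebra $A_Y$, and identify $A_Y$ with the set of continuous functions $P\to\Ztwo$. The elements of $A_V$ are called \emph{nodes}. We regard $A_L$ as a set of ordered pairs of nodes, called \emph{links}. For a node $v$, the elements $\lambda_j(v)$ partition the unit of $A_Y$. So they define a continuous function $\hat v\colon P\to\Sigma$, which takes the value $j$ where $\lambda_j(v)$ is $1$. Put
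\[
N_v:=\{y\in A_Y\mid\partial(v,y)=\partial(v,0)\}.
\]
An element of $A_X$ is \emph{loose} if it is not of the form $\partial(v,y)$ with $v\in A_V$ and $y\in A_Y$.

\begin{lemma}\label{lem:homs}
A homomorphism $h\in D({\bf A})$ amounts to a choice of two points $p,q\in P$, a function $\sigma\colon A_V\to Q\cup\{*\}$, a tag for each node, and a value in $X$ for each loose element. The only constraints are that, for each node $v$ with $s:=\sigma(v)\neq *$,
\begin{itemize}
\item[(H1)] $\hat v(q)=s(\hat v(p))$;
\item[(H2)] $\sigma(w)=s|_{\hat v(p)}$ for every link $(v,w)$;
\item[(H3)] $y(p)=y(q)$ for every $y\in N_v$.
\end{itemize}
Here $h(y)=(y(p),y(q))$ and $h(v)=(\sigma(v),\hat v(p),\hat v(q),\varepsilon)$, where $\varepsilon$ is the tag chosen for $v$.
\end{lemma}
\begin{proof}
A Boolean homomorphism $A_Y\to Y$ is a pair of points of $P$. Preservation of the $\lambda_j$ is equivalent to $h(v)$ having the stated form. The remaining operations dictate the values of $h$ on links and on the elements $\partial(v,y)$, and say nothing about loose elements. Conditions (H1) and (H2) say that nodes are sent into $V$ and links into $L$. Finally, $\partial(v,y)=\partial(v',y')$ holds if and only if $v=v'$ and $y+y'\in N_v$. So (H3) says exactly that the rule $h(\partial(v,y)):=\partial(h(v),h(y))$ is well defined.
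\end{proof}

We write $p_h,q_h,\sigma_h$ for the data belonging to $h$, and think of $h$ as an edge from $p_h$ to $q_h$. Duality for ${\bf M}(\mathcal A)$ will reduce to a question about such edges. If $c$ is a $\Ztwo$-valued function on a set of pairs, say that a $\Ztwo$-valued function $y$ \emph{solves} $c$ on a subset $Z$ if
\[
y(p)+y(q)=c(p,q)\qquad\text{for all }(p,q)\in Z.
\]
Say that $c$ is \emph{solvable} on $Z$ if some \emph{continuous} $y$ solves it there. We use freely that a continuous $\Ztwo$-valued function on a closed subset of a Stone space extends continuously to the whole space, and that a continuous surjection between compact Hausdorff spaces is a quotient map.

\section{Dualities for the automaton algebras}\label{sec:pos}

\begin{theorem}\label{thm:pos}
For every automaton $\mathcal A$, the algebra ${\bf M}(\mathcal A)$ is $\cc^+$-dualisable.
\end{theorem}

Most of the proof applies to any infinite $\kappa$. Fix ${\bf A}\leq{\bf M}(\mathcal A)^I$ and a continuous $\kappa$-local evaluation $\alpha$ from $D({\bf A})$ into one of the four sorts.

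\begin{lemma}\label{lem:root}
If $\alpha$ is not an evaluation, then it maps into $X$, and there is a node $r$ such that, on each set of cardinality less than $\kappa$, it is matched by an element of the form $\partial(r,y)$.
\end{lemma}
\begin{proof}
Suppose first that $\alpha$ maps into $Y$. For $p\in P$, let $h_p$ be the homomorphism with both points equal to $p$, all states $*$, all tags $0$, and one fixed value on all loose elements. The map $p\mapsto h_p$ is continuous, so the first coordinate of $\alpha(h_p)$ defines an element $y\in A_Y$. If $h$ has points $p,q$, then matching $\alpha$ on $\{h,h_p,h_q\}$ shows that $\alpha(h)=(y(p),y(q))$. So $\alpha$ is an evaluation.

For the other sorts, let $B$ be a finite support for $\alpha$. Let $V_0$ be the finite set consisting of the nodes in $B$, the ends of the links in $B$, and the nodes $v$ for which some $\partial(v,y)$ lies in $B$. Take any $h\in D({\bf A})$. Obtain $h'$ from $h$ by changing the tag of every node outside $V_0$ and the value of every loose element outside $B$. Then $h$ and $h'$ agree on $B$, so $\alpha(h)=\alpha(h')$. An element $a$ that matches $\alpha$ on $\{h,h'\}$ therefore has $h(a)=h'(a)$. So $a$ lies in $V_0$, in $V_0\times V_0$, in $B$, or in one of the sets $\partial(r,A_Y)$ with $r\in V_0$.

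These candidates fall into finitely many classes, each a singleton or a set $\partial(r,A_Y)$. Suppose that for each class there were a set of cardinality less than $\kappa$ on which no member of the class matches $\alpha$. Then nothing would match $\alpha$ on the union of these sets with $\{h,h'\}$, a contradiction. So one class contains a match for every such set. If this class is a singleton, then $\alpha$ is an evaluation.
\end{proof}

From now on, assume that there is a node $r$ as in Lemma \ref{lem:root}. Define a closed set of \emph{edges} by
\[
\Gamma:=\{(p_h,q_h)\mid h\in D({\bf A}),\ \sigma_h(r)\neq *\}\subseteq P^2.
\]
Matching $\alpha$ on sets of at most two points shows that there is a function $c\colon\Gamma\to\Ztwo$ with
\[
\alpha(h)=\begin{cases}(h(r),c(p_h,q_h))&\text{if }\sigma_h(r)\neq *,\\ (h(r),0)&\text{otherwise}.\end{cases}
\]
The function $c$ is continuous, because $h\mapsto(p_h,q_h)$ is a quotient map from a clopen subset of $D({\bf A})$ onto $\Gamma$. It is solvable on every set of fewer than $\kappa$ edges. If a continuous $y$ solves it on all of $\Gamma$, then $\alpha$ is evaluation at $\partial(r,y)$.

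By (H3), and because the coordinate projections are homomorphisms,
\[
N_r=\{y\in A_Y\mid y(p)=y(q)\text{ for all }(p,q)\in\Gamma\}.
\]
This is a Boolean subalgebra of $A_Y$, whose members we also view as clopen sets. Two points of $P$ lie in the same \emph{component} if no member of $N_r$ separates them. Components are closed, and the two ends of an edge lie in the same component.

\begin{lemma}\label{lem:comp}
\begin{enumerate}
\item If $c$ is solvable on $\Gamma\cap K^2$ for every component $K$, then it is solvable on $\Gamma$.
\item Let $K$ be a component. A continuous function from $K$ to a finite set that takes equal values at the ends of each edge in $K$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $y\in A_Y$ solve $c$ on $\Gamma\cap K^2$. The edges at which $y$ fails form a closed set, and $K$ is the intersection of the members of $N_r$ that contain it. By compactness, $y$ solves $c$ on $\Gamma\cap W^2$ for some $W\in N_r$ containing $K$. Finitely many such sets $W$ cover $P$, and we may shrink them within $N_r$ to a partition. No edge joins different parts, so the solutions on the parts combine to a solution on $\Gamma$.

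(2) It suffices to consider the restriction to $K$ of some $y\in A_Y$. As in (1), there is $W\in N_r$ containing $K$ such that $y(p)=y(q)$ on $\Gamma\cap W^2$. Then $y\wedge W\in N_r$, so $y$ is constant on $K$.
\end{proof}

Fix a component $K$. Let $R_n$ be the set of nodes reachable from $r$ by a directed path of at most $n$ links, and let $R:=\bigcup_nR_n$. For $p,p'\in K$, write $p\sim_np'$ if $\hat v(p)=\hat v(p')$ for all $v\in R_n$. Write $p\sim p'$ if this holds for all $n$. The set $R$ may be arbitrarily large, but the next lemma shows that it carries only countably much information about $K$, and that this information determines the edges in $K$.

\begin{lemma}\label{lem:types}
\begin{enumerate}
\item Each $\sim_n$ has finitely many classes, and they are clopen in $K$.
\item Suppose that $\sigma_h(r)\neq *$ and $p_h,q_h\in K$. If $p\sim p_h$ and $q\sim q_h$, then some $h'\in D({\bf A})$ has points $p,q$ and $\sigma_{h'}(r)=\sigma_h(r)$. In particular $(p,q)\in\Gamma$.
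\item If $p\sim q$, then $(p,q)\in\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $H$ be the set of all $h$ with $\sigma_h(r)\neq *$ and $p_h\in K$. By (H2), $\sigma_h(v)\neq *$ for $h\in H$ and $v\in R$. Define the \emph{profile} of $v\in R$ to be the function $\hat v{\upharpoonright}_K$ together with the family $(\sigma_h(v))_{h\in H}$. Suppose that $v,v'\in R$ have the same profile, and that $(v,w)$ and $(v',w')$ are links. By (H2), $\sigma_h(w)=\sigma_h(w')$ for all $h\in H$. States act as permutations of $\Sigma$, so (H1) gives
\[
\hat w(p)=\hat w'(p)\iff\hat w(q)=\hat w'(q)\qquad\text{for all }(p,q)\in\Gamma\cap K^2.
\]
By Lemma \ref{lem:comp}(2), the functions $\hat w$ and $\hat w'$ agree everywhere or nowhere on $K$. Thus the successors of the nodes with a given profile have at most $|\Sigma|$ profiles between them. By induction only finitely many profiles occur in $R_n$. So $\sim_n$ is defined by finitely many continuous functions into $\Sigma$.

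(2) Use the states of $h$ on $R$, and the state $*$ elsewhere. No link leaves $R$, so (H1) and (H2) are inherited from $h$. If $v\in R$, then $v$ is active at every coordinate in $I$ at which $r$ is active. Hence $N_v\subseteq N_r$, and (H3) holds because $p$ and $q$ lie in the same component.

(3) Use the state $\mathsf e$ on $R$ and $*$ elsewhere. Then (H1) and (H2) are immediate, and (H3) holds as in (2).
\end{proof}

Call $S\subseteq K$ a \emph{sample} if it is countable and meets every $\sim_n$-class for every $n$. Samples exist by Lemma \ref{lem:types}(1).

\begin{lemma}\label{lem:sample}
Let $\overline S$ be the closure of a sample. If $c$ is solvable on $\Gamma\cap\overline S^2$, then it is solvable on $\Gamma\cap K^2$.
\end{lemma}
\begin{proof}
By compactness, $\overline S$ meets every $\sim$-class. Let $y$ be a continuous solution on $\Gamma\cap\overline S^2$. Take an edge $(p,q)$ in $K$, and any $p_0,q_0\in\overline S$ with $p_0\sim p$ and $q_0\sim q$. By Lemma \ref{lem:types}, the pairs $(p_0,p)$, $(q_0,q)$ and $(p_0,q_0)$ are edges too. As $c$ is solvable on these four edges,
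\begin{align*}
c(p,q)&=c(p_0,p)+c(p_0,q_0)+c(q_0,q)\\
&=\bigl(y(p_0)+c(p_0,p)\bigr)+\bigl(y(q_0)+c(q_0,q)\bigr).
\end{align*}
Each $(p,p)$ is an edge with $c(p,p)=0$, so the case $p=q$ shows that
\[
y'(p):=y(p_0)+c(p_0,p)
\]
does not depend on the choice of $p_0$. The general case shows that $y'$ solves $c$ on $\Gamma\cap K^2$. For $i\in\Ztwo$, the set on which $y'$ equals $i$ is a projection of the compact set
\[
\{(p_0,p)\in\overline S\times K\mid p_0\sim p,\ y(p_0)+c(p_0,p)=i\}.
\]
So it is closed, and $y'$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Let $\kappa=\cc^+$. By Lemmas \ref{lem:root}, \ref{lem:comp} and \ref{lem:sample}, it suffices to show that $c$ is solvable on $\Gamma\cap\overline S^2$ when $S$ is a sample in a component. A clopen subset of $\overline S$ is determined by its intersection with $S$, so there are at most $\cc$ of them. Choose an edge from each clopen rectangle of $\overline S^2$ that meets $\Gamma$. This gives a dense subset of $\Gamma\cap\overline S^2$ of cardinality at most $\cc$. There is a continuous solution on this subset, and by continuity it is a solution on all of $\Gamma\cap\overline S^2$.
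\end{proof}

For some automata, countably many edges suffice. The \emph{ternary adding machine} $\mathcal A_1$ has alphabet $\{0,1,2\}$ and states $\mathsf e,\mathsf a$, where
\[
\mathsf a(k)=k+1\bmod 3,\qquad \mathsf a|_0=\mathsf a|_1=\mathsf e,\qquad \mathsf a|_2=\mathsf a.
\]
When infinite words are read as $3$-adic integers, $\mathsf a$ acts by adding $1$.

\begin{theorem}\label{thm:adding}
The algebra ${\bf M}(\mathcal A_1)$ is $\aleph_1$-dualisable.
\end{theorem}
\begin{proof}
Keep the notation above, with $\kappa=\aleph_1$. We first find a sample $S\subseteq K$ for which the graph $(S,\Gamma\cap S^2)$ is connected, ignoring directions.

Let $\Gamma_{\mathsf a}$ be the closed set of edges $(p_h,q_h)$ in $K$ with $\sigma_h(r)=\mathsf a$. Every other edge in $K$ comes from the idle state, so its ends are $\sim$-related. Let $(p,q)\in\Gamma_{\mathsf a}$, and let $r=v_0,\dots,v_m$ be a directed path of links. By (H1) and (H2), the state $\mathsf a$ sends the word $\hat v_0(p)\cdots\hat v_m(p)$ to $\hat v_0(q)\cdots\hat v_m(q)$. Hence, for $(p,q),(p',q')\in\Gamma_{\mathsf a}$, we have $p\sim_np'$ if and only if $q\sim_nq'$. So $\Gamma_{\mathsf a}$ induces a finite digraph $G_n$ on $K/{\sim_n}$ with all in-degrees and out-degrees at most $1$. By Lemma \ref{lem:comp}(2) it is connected, so it is a directed cycle or a directed path.

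If every point of $K$ is the source of an edge in $\Gamma_{\mathsf a}$, then every $G_n$ is a cycle. The points of any infinite directed walk in $\Gamma_{\mathsf a}$ then form a connected sample. Suppose instead that some point is not a source. The set of sources is closed, and is a union of $\sim$-classes by Lemma \ref{lem:types}(2). By compactness it misses some $\sim_n$-class. Then $G_m$ is a path for every $m\geq n$. The natural map $G_m\to G_n$ is a homomorphism between directed paths, so it is injective. Thus $\sim$ equals $\sim_n$. By Lemma \ref{lem:types}(2), any set of representatives of its classes is a connected sample.

Now $\Gamma\cap S^2$ is countable, so $c$ has a continuous solution $y$ on it. Any other continuous solution differs from $y$ by a constant on $S$, and hence on $\overline S$. Given an edge $(p,q)$ in $\overline S$, there is a continuous solution on $(\Gamma\cap S^2)\cup\{(p,q)\}$. It follows that $y$ itself solves $c$ at $(p,q)$. So $c$ is solvable on $\Gamma\cap\overline S^2$, and Lemmas \ref{lem:sample} and \ref{lem:comp} complete the proof.
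\end{proof}

\section{Lower bounds and the Hanf number}\label{sec:neg}

The following lemma turns the action of an automaton on infinite words into a failure of duality.

\begin{lemma}\label{lem:neg}
Let $\mathcal A$ be an automaton, let $\Omega\subseteq\Sigma^\omega$ be closed and nonempty, and put
\[
\Delta:=\{(z,z')\in\Omega^2\mid z'=s(z)\text{ for some }s\in Q\}.
\]
Suppose that $c\colon\Delta\to\Ztwo$ is continuous, and that
\begin{itemize}
\item[(i)] no continuous function on $\Omega$ solves $c$ on $\Delta$;
\item[(ii)] for each $Z\subseteq\Omega$ with $|Z|<\kappa$, some function $y\colon\Omega\to\Ztwo$ is continuous at every point of $Z$ and solves $c$ on $\Delta\cap Z^2$.
\end{itemize}
Then ${\bf M}(\mathcal A)$ is not $\kappa$-dualisable.
\end{lemma}
\begin{proof}
Let $P$ be the space of ultrafilters on the set $\Omega$, and let $\tau\colon P\to\Omega$ send each ultrafilter to its limit. This is a continuous surjection. Every function $y\colon\Omega\to\Ztwo$ extends continuously to $P$, and $y(p)=y(\tau(p))$ whenever the original function is continuous at $\tau(p)$.

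Let $I$ be the set of triples $(s,p,q)\in Q\times P\times P$ with $\tau(q)=s(\tau(p))$. For $i=(s,p,q)\in I$, let $s_n$ be the state reached from $s$ by reading the first $n$ letters of $\tau(p)$. Define $v_n\in V^I$ for $n\geq0$, and $\tilde y\in Y^I$ for each function $y\colon\Omega\to\Ztwo$, by
\[
v_n(i):=(s_n,\tau(p)_n,\tau(q)_n,0),\qquad \tilde y(i):=(y(p),y(q)).
\]
Let $A_Y$ consist of all the $\tilde y$, let $A_V$ consist of the $v_n$, let $A_L$ consist of the pairs $(v_n,v_{n+1})$, and let $A_X:=\partial(A_V\times A_Y)$. We have $\lambda_j(v_n)=\tilde y$, where $y$ is the characteristic function of $\{z\mid z_n=j\}$. So these sets form a subalgebra ${\bf A}$ of ${\bf M}(\mathcal A)^I$. Since $I$ contains every $(\mathsf e,p,p)$, the map $y\mapsto\tilde y$ is injective. The Stone space of $A_Y$ is therefore $P$, and $\hat v_n(p)=\tau(p)_n$.

If $h\in D({\bf A})$ has $\sigma_h(v_0)=s\neq *$, then (H1) and (H2) give $\tau(q_h)=s(\tau(p_h))$. So we can define a continuous map $\alpha\colon D({\bf A})\to X$ by
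\[
\alpha(h):=\begin{cases}\bigl(h(v_0),c(\tau(p_h),\tau(q_h))\bigr)&\text{if }\sigma_h(v_0)\neq *,\\ (h(v_0),0)&\text{otherwise}.\end{cases}
\]
Given fewer than $\kappa$ homomorphisms $h$, apply (ii) to the set of all their points $\tau(p_h)$ and $\tau(q_h)$. For the resulting $y$, the element $\partial(v_0,\tilde y)$ matches $\alpha$ on the given homomorphisms. Thus $\alpha$ is a $\kappa$-local evaluation.

Suppose that $\alpha$ is evaluation at $\partial(v_n,\tilde y)$. Applying it to the coordinate projections gives
\[
y(p)+y(q)=c(\tau(p),\tau(q))\qquad\text{for all }(s,p,q)\in I.
\]
By (ii), $c$ vanishes on the diagonal. So the case $s=\mathsf e$ shows that $y$ is constant on the fibres of $\tau$. It therefore induces a continuous function on $\Omega$, and this function solves $c$ on $\Delta$, contrary to (i).
\end{proof}

\begin{theorem}\label{thm:aleph1}
The finite algebra ${\bf M}(\mathcal A_1)$ has finite type, and is $\aleph_1$-dualisable but not dualisable.
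\end{theorem}
\begin{proof}
In view of Theorem \ref{thm:adding}, it remains to apply Lemma \ref{lem:neg} with $\kappa=\aleph_0$. Let $\Omega$ be the set of all $3$-adic integers. Then $\Delta$ is the disjoint union of two closed sets, the diagonal and the set of pairs $(z,z+1)$. Let $c$ be $0$ on the first and $1$ on the second. A solution $y$ on $\Delta$ has $y(3^n)=y(0)+1$ for all $n$. Since $3^n\to0$, it is not continuous, and (i) holds. If $Z$ is finite, then the pairs $(z,z+1)$ in $Z^2$ form disjoint finite paths. Give alternating values along each path, and extend continuously to $\Omega$. This proves (ii).
\end{proof}

To force the use of continuum many homomorphisms, we make $\Delta$ imitate a circle that can be cut open at any of its points. The automaton $\mathcal A_2$ has the six letters $\circ$, $\bullet$ and $(i,j)$ with $i,j\in\{0,1\}$. It has five states. Each entry in the following table gives the output and then the next state.
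\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccc}
&$\circ$&$\bullet$&$(0,j)$&$(1,j)$\\
\hline
$\mathsf e$&$\circ,\ \mathsf e$&$\bullet,\ \mathsf e$&$(0,j),\ \mathsf e$&$(1,j),\ \mathsf e$\\
$\mathsf a$&$\circ,\ \mathsf a$&$\bullet,\ \mathsf e$&$(1,j),\ \mathsf e$&$(0,j),\ \mathsf a$\\
$\mathsf b$&$\circ,\ \mathsf e$&$\bullet,\ \mathsf b$&$(0,1-j),\ \mathsf f$&$(1,j),\ \mathsf b$\\
$\mathsf d$&$\bullet,\ \mathsf e$&$\circ,\ \mathsf e$&$(0,j),\ \mathsf e$&$(1,j),\ \mathsf e$\\
$\mathsf f$&$\circ,\ \mathsf e$&$\bullet,\ \mathsf e$&$(0,1-j),\ \mathsf f$&$(1,1-j),\ \mathsf f$
\end{tabular}
\end{center}

\begin{theorem}\label{thm:continuum}
The finite algebra ${\bf M}(\mathcal A_2)$ has finite type, and is $\kappa$-dualisable if and only if $\kappa>2^{\aleph_0}$.
\end{theorem}
\begin{proof}
In view of Theorem \ref{thm:pos}, it remains to apply Lemma \ref{lem:neg} with $\kappa=\cc$. For $\ell\in\{\circ,\bullet\}$ and $t,x\in\{0,1\}^\omega$, write $(\ell,t,x)$ for the word $\ell(t_0,x_0)(t_1,x_1)\cdots$. We read $t$ as a $2$-adic integer, and $x$ as a binary expansion of the real number
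\[
\pi(x):=\sum_{n\geq0}x_n2^{-n-1}\in[0,1].
\]
If the first $0$ of $t$ is in position $n$, let $x^t$ be obtained from $x$ by complementing all digits in positions $n,n+1,\dots$. If $t$ has no $0$, put $x^t:=x$. On words of the form $(\ell,t,x)$, the states $\mathsf e$ and $\mathsf f$ act trivially and $\mathsf d$ changes only the first letter. The other two states act by
\begin{align*}
\mathsf a(\circ,t,x)&=(\circ,t+1,x),&\mathsf a(\bullet,t,x)&=(\bullet,t,x),\\
\mathsf b(\circ,t,x)&=(\circ,t,x),&\mathsf b(\bullet,t,x)&=(\bullet,t,x^t).
\end{align*}
Let $\Omega$ consist of all words $(\circ,t,x)$, together with those words $(\bullet,t,x)$ for which $\pi(x^t)-\pi(x)$ is an integer. This set is closed, since $x^t$ depends continuously on $(t,x)$. Regard $\pi$ as a continuous function on $\Omega$. For every $(z,z')\in\Delta$, the difference $\pi(z')-\pi(z)$ is an integer. Let $c(z,z')$ be its parity. Then $c$ is continuous.

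To verify (ii), let $|Z|<\cc$, and choose a real number $\rho\in(0,1)\setminus\pi(Z)$. Let $y(z)$ be $1$ if $\pi(z)>\rho$, and $0$ otherwise. This function is continuous at each point of $Z$. At the two ends of a pair in $\Delta$, the values of $\pi$ are either equal, or are $0$ and $1$. So $y$ solves $c$ on $\Delta$.

To verify (i), suppose that $y$ is a continuous solution. Then $y(\circ,t+1,x)=y(\circ,t,x)$. The natural numbers are dense in the $2$-adic integers, so $y(\circ,t,x)=g(x)$ for some continuous $g$. Let $x\neq x'$ be such that $\pi(x')-\pi(x)$ is an integer. Then $\{x,x'\}$ is either $\{0^\omega,1^\omega\}$ or $\{w01^\omega,w10^\omega\}$ for a finite word $w$. In both cases there is $t$ with $x^t=x'$ and $(x')^t=x$. So
\[
(\circ,t,x),\quad(\bullet,t,x),\quad(\bullet,t,x'),\quad(\circ,t,x')
\]
is a path in $\Delta$, and summing along it gives
\[
g(x)+g(x')\equiv\pi(x')-\pi(x)\pmod 2.
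\]
Thus $g$ is constant on the fibres of $\pi$, and induces a continuous function $[0,1]\to\Ztwo$ with different values at $0$ and $1$. This is impossible.
\end{proof}

Theorems \ref{thm:upper} and \ref{thm:continuum} together give the main result.

\begin{theorem}\label{thm:hanf}
The Hanf number for dualisability is $(2^{\aleph_0})^+$. Its value is the same if only algebras of finite type are considered.
\end{theorem}

Since $\aleph_2>2^{\aleph_0}$ holds exactly when $2^{\aleph_0}=\aleph_1$, we also obtain the following.

\begin{cor}\label{cor:CH}
The algebra ${\bf M}(\mathcal A_2)$ is $\aleph_2$-dualisable if and only if the Continuum Hypothesis holds.
\end{cor}

\section{A three-element inherently nondualisable algebra}\label{sec:three}

We now show that Corollary \ref{cor:inherent} is sharp as well. The example uses the stable functions of Berry \cite{ber}.

Let $T:=\{\bot,0,1\}$ be the meet semilattice in which $\bot$ lies below the incomparable elements $0$ and $1$. Two elements are \emph{compatible} unless one is $0$ and the other is $1$. Order, meets and compatibility extend coordinatewise to powers of $T$. Here we call an operation on $T$ \emph{stable} if it preserves both $\{\bot\}$ and the relation
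\[
\mu:=\{(a,b,a\wedge b)\mid a,b\in T\text{ are compatible}\}.
\]
A map preserving $\mu$ is order preserving, as $(a,b,a)\in\mu$ exactly when $a\leq b$. The operation $\wedge$ is stable. So is the \emph{conditional}, which sends $(v,a,b)$ to $a$, $b$ or $\bot$ according as $v$ is $1$, $0$ or $\bot$.

Let $C:=\{0,1\}^\omega$, with its usual topology and product measure. The \emph{cylinder} $[w]$ is the set of sequences that begin with the finite word $w$. The \emph{domain} of $u\in T^C$ is the set on which $u$ differs from $\bot$. Let $F$ be the set of all $u\in T^C$ such that
\begin{itemize}
\item[(F1)] $u$ is neither the constant $0$ nor the constant $1$;
\item[(F2)] if $u(x)=0$ and $u(x')=1$, then the domain of $u$ lies in the smallest cylinder containing $x$ and $x'$.
\end{itemize}
Note that $F$ is a down-set in $T^C$. Let ${\bf T}$ be the algebra on $T$ whose operations are all the stable operations that preserve $F$ when applied coordinatewise. Then $F$ is the universe of a subalgebra ${\bf F}$ of ${\bf T}^C$.

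\begin{theorem}\label{thm:three}
The three-element algebra ${\bf T}$ is inherently non-$\cc$-dualisable, and in particular is inherently nondualisable. Nevertheless, it is $\cc^+$-dualisable.
\end{theorem}
\begin{proof}
For the first claim we apply Lemma \ref{lem:IND} to ${\bf F}$. For $x\in C$, let $a_x\in F$ be $\bot$ at $x$ and $1$ elsewhere. The element $g$ of that lemma is then the constant $1$, which is not in $F$.

For each word $w$ of length $n$, let $v_w\in F$ have domain $[w]$, and send a sequence $x_0x_1\cdots$ in $[w]$ to $x_n$. By nesting conditionals that test $v_{w'}$ for the successive proper prefixes $w'$ of $w$, we obtain a function $g_w(a,b)$ that equals $a$ on $[w]$ and $a\wedge b$ off $[w]$. The operation on $T$ used here is stable, and its value is always below its argument $a$. So it preserves $F$, and $g_w$ is a polynomial of ${\bf F}$.

Suppose that a homomorphism $\varphi$ has $\varphi(a_x)=\varphi(a_{x'})$ with $x\neq x'$. Choose $[w]$ containing $x'$ but not $x$. For every $z\in C$,
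\[
\varphi(a_z)=\varphi(g_w(a_z,a_{x'}))=\varphi(g_w(a_z,a_x))=\varphi(a_z\wedge a_x).
\]
If $\varphi(a_z)$ is also a repeated value, then by symmetry $\varphi(a_x)=\varphi(a_x\wedge a_z)=\varphi(a_z)$. So only one value is repeated, and Lemma \ref{lem:IND} applies with $\kappa=\cc$.

For the second claim, let ${\bf A}\in\ISP({\bf T})$, and let $\alpha(h)=\gamma(h(\bar b))$ be a $\cc^+$-local evaluation on $D({\bf A})$. Suppose for a contradiction that it is not an evaluation. Let $\mathcal B$ be the set of finite subalgebras of ${\bf A}$ containing $\bar b$. The same formula defines $\alpha$ on $D({\bf B})$ for each ${\bf B}\in\mathcal B$. Fix an ultrafilter on $\mathcal B$ containing all the sets $\{{\bf B}\mid a\in B\}$. Limits, and the phrase ``almost all'', will refer to this ultrafilter.

The operations of ${\bf T}$ are stable, so $D({\bf A})$ and each $D({\bf B})$ contain the constant map $\bot$ and are closed under meets of compatible pairs. As a local evaluation, $\alpha$ sends the constant map $\bot$ to $\bot$, and preserves $\mu$ on $D({\bf A})$. It then preserves $\mu$ on $D({\bf B})$ for almost all ${\bf B}$, since a limit of failures would be a failure on $D({\bf A})$. Discard the other members of $\mathcal B$.

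Define $f_{\bf B}\colon T^B\to T$ as follows. If $z\geq h$ for some $h\in D({\bf B})$ with $\alpha(h)\neq\bot$, put $f_{\bf B}(z):=\alpha(h)$. Otherwise put $f_{\bf B}(z):=\bot$. If two such homomorphisms $h,h'$ lie below compatible tuples $z,z'$, then they are compatible, and so $\alpha(h)=\alpha(h')=\alpha(h\wedge h')$. It follows that $f_{\bf B}$ is well defined and stable. It agrees with $\alpha$ on $D({\bf B})$, because $\alpha$ is order preserving there.

If $f_{\bf B}$ were an operation of ${\bf T}$, then $\alpha$ would be evaluation at the element $f_{\bf B}((a)_{a\in B})$ of $A$. So $f_{\bf B}$ does not preserve $F$. Choose $u_{{\bf B},a}\in F$, for $a\in B$, such that
\[
g_{\bf B}:=f_{\bf B}((u_{{\bf B},a})_{a\in B})\notin F.
\]
For each $x$ in the domain of $g_{\bf B}$, choose $h_{{\bf B},x}\in D({\bf B})$ below the tuple $(u_{{\bf B},a}(x))_{a\in B}$ with $\alpha(h_{{\bf B},x})=g_{\bf B}(x)$. Thus
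\begin{equation}
h_{{\bf B},x}(a)\neq\bot\ \Longrightarrow\ u_{{\bf B},a}(x)=h_{{\bf B},x}(a).\tag{$\dagger$}\label{dagger}
\end{equation}

Suppose that almost all $g_{\bf B}$ fail (F2). Each failure is witnessed by three points of the domain. The corresponding homomorphisms $h_{{\bf B},x}$ have three limits in $D({\bf A})$, and some $a\in A$ matches $\alpha$ on these limits. By \eqref{dagger}, for almost all ${\bf B}$ the function $u_{{\bf B},a}$ agrees with $g_{\bf B}$ at the three points. Then $u_{{\bf B},a}$ fails (F2), which is impossible.

So almost all $g_{\bf B}$ fail (F1). After discarding further members of $\mathcal B$, we may assume that there is $i\in\{0,1\}$ such that every $g_{\bf B}$ is the constant $i$. Each family $\xi=(x_{\bf B})_{{\bf B}\in\mathcal B}$ in $C$ has a limit in $C$, and gives a homomorphism
\[
h_\xi:=\lim h_{{\bf B},x_{\bf B}}\in D({\bf A})\qquad\text{with }\alpha(h_\xi)=i.
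\]
For $x\in C$, let $H_x$ be the nonempty set of all $h_\xi$ for which $\xi$ has limit $x$. Let $m_x\in T^A$ be the pointwise meet of $H_x$.

We claim that $m_x\in D({\bf A})$ and $\alpha(m_x)=i$. Every finite subset of $A$ lies in a member of $\mathcal B$, so it suffices to prove the corresponding statement for the restriction of $m_x$ to a fixed ${\bf B}_1\in\mathcal B$. Call $a\in B_1$ \emph{disputed} if members of $H_x$ take both the values $0$ and $1$ at $a$. In that case \eqref{dagger} shows that, for almost all ${\bf B}$, the function $u_{{\bf B},a}$ takes the values $0$ and $1$ at two points that both tend to $x$. By (F2), its domain lies in a cylinder whose measure tends to $0$. Let $W_{\bf B}$ be the union of these cylinders over the finitely many disputed elements. Its measure also tends to $0$. For almost all ${\bf B}$ we can therefore choose a point $x_{\bf B}$ outside $W_{\bf B}$ and as near to $x$ as possible. The resulting family $\xi$ has limit $x$, because any fixed cylinder around $x$ has positive measure. By \eqref{dagger}, $h_\xi$ is $\bot$ at every disputed element. So on $B_1$, the map $h_\xi\in H_x$ is compatible with every member of $H_x$, and so is every map below it. Starting from $h_\xi$, we can now reach $m_x$ on $B_1$ by finitely many meets of compatible pairs. Each step stays in $D({\bf B}_1)$ and keeps the value of $\alpha$ equal to $i$. This proves the claim.

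There are at most $\cc$ homomorphisms $m_x$, so some $a\in A$ has $m_x(a)=i$ for every $x\in C$. Hence $h_\xi(a)=i$ for every family $\xi$. But by (F1) we can choose $\xi$ so that $u_{{\bf B},a}(x_{\bf B})\neq i$ whenever $a\in B$. This contradicts \eqref{dagger}.
\end{proof}

\begin{remark}
Two elements would not suffice. By the classification in \cite[Chapter 10]{cladav}, a nondualisable algebra on $\{0,1\}$ has, after possibly interchanging $0$ and $1$, the term operation $x\vee(y\wedge z)$, and each of its term operations is bounded below by a variable. For any infinite $I$, the nonzero elements of $\{0,1\}^I$ then form a subalgebra. Let $a_i$ denote the atom at $i$. If $\varphi(a_i)=\varphi(a_j)$ with $i\neq j$, then $\varphi(a_k)=\varphi(a_k\vee(a_i\wedge a_j))=\varphi(a_k\vee a_i)$ for all $k$. As above, Lemma \ref{lem:IND} applies, now with $\kappa=|I|$ arbitrary.
\end{remark}

Three questions remain. Under the Continuum Hypothesis, our results show that the possible values of the least $\kappa$ for which a finite algebra is $\kappa$-dualisable are exactly $\aleph_0$, $\aleph_1$ and $\aleph_2$. Without it there is room for other values.

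\begin{problem}
Is it consistent with ZFC that some finite algebra is $\cc$-dualisable but not $\aleph_1$-dualisable?
\end{problem}

The algebra ${\bf T}$ has infinitely many fundamental operations, while the arguments of Section \ref{sec:neg} do not establish inherent nondualisability.

\begin{problem}
Is every inherently nondualisable finite algebra of finite type inherently non-$\kappa$-dualisable for all $\kappa$?
\end{problem}

The semigroups treated by the projective plane argument of \cite{jac} are $\kappa$-dualisable for no $\kappa$. By Theorem \ref{thm:upper}, the last problem asks whether every nondualisable finite semigroup has a template with arbitrarily large proper cliques.

\begin{problem}
Is every $\cc^+$-dualisable finite semigroup dualisable?
\end{problem}

\end{document}
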